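# A short proof of the Larson–Shelah theorem on the stationary set splitting game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larson and Shelah showed that one can force a winning strategy for either player of the stationary set splitting game, or for neither. They also showed that determinacy of the game is consistent with Martin's Axiom but not with Martin's Maximum. We give a simpler proof of these results. It also shows that the Proper Forcing Axiom makes the game undetermined, which answers a question of theirs.

## 1. Introduction

The game $\mathcal{SG}$ has $\omega_1$ rounds. In round $\alpha$, the player *Unsplit* accepts or rejects $\alpha$. If $\alpha$ is accepted, the player *Split* puts it into $A_0$ or $A_1$. Let $E=A_0\cup A_1$ be the set of accepted ordinals. Split wins if $E$ is nonstationary or if both $A_0$ and $A_1$ are stationary.

### Previous results

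The results in the abstract's first two sentences are due to Larson and Shelah [LS], whose proof is the only one I know of. It uses three guessing principles.

- The principle $\mathcal C_s$, about towers of ladders, is forced in order to give Split a winning strategy.
- The principle $\mathcal C+$ gives Split a second strategy. It holds in $L$ and is shown to be preserved by ccc forcing, which yields consistency with Martin's Axiom (MA).
- The principle $\mathcal D_u$ is forced in order to give Unsplit a winning strategy.

Both forcing extensions satisfy $\diamondsuit(S)$ for every stationary $S\subseteq\omega_1$. Indeterminacy is derived from $\mathrm{PFA}^{+2}$ and from Martin's Maximum (MM). Question 2.2 of [LS] asks whether PFA suffices.

### The theorem

**Theorem.** *In (1)–(3), assume CH and $2^{\aleph_1}=\aleph_2$.*

1. *There is a forcing extension in which Split has a winning strategy. Split also has one in every further ccc extension, and hence in a model of $\mathrm{MA}+\neg\mathrm{CH}$.*
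2. *There is a forcing extension in which Unsplit has a winning strategy.*
3. *After forcing with $\mathrm{Add}(\omega_1,\omega_2)$, neither player has a winning strategy.*
4. *PFA, and therefore MM, implies that neither player has a winning strategy.*

*The forcings in (1) and (2) are proper and $\aleph_2$-cc, add no countable sequences, and force $\diamondsuit(S)$ for every stationary $S\subseteq\omega_1$.*

The cardinal arithmetic is forced by $\mathrm{Add}(\omega_1,1)*\mathrm{Add}(\omega_2,1)$. So each of the three outcomes can be forced over any model of ZFC.

### What is new

In (1), a single rule replaces the two principles, the two strategies and the ccc preservation theorem: *find the first club that says you are losing, and spoil it*. No stationary set has to be tracked through the iteration. The ordering of clubs that we force is a form of Woodin's strong condensation, which Wu [W] forced for $H(\omega_2)$; see also [FH]. We obtain what we need directly, in a few lines.

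In (2), the strategy and the design of the forcing are those of [LS]. We streamline the verification by treating each set exactly once. Their three claims then become two applications of the lemma already used for (1).

Part (3) uses generic runs, as in [LS, §2], to give an explicit model without large cardinals.

Part (4) is, to my knowledge, new for PFA. It avoids the case analysis of stationary set preserving forcings in [LS]. Each player is defeated by a symmetry of Cohen forcing followed by Fodor's lemma.

### Conventions and standard facts

A *model* is a countable $M\prec H(\theta)$, for a large regular $\theta$, containing the objects under discussion. We write $\delta=M\cap\omega_1$. Then $\delta$ lies in every club belonging to $M$, and $M$ can be chosen with $\delta$ in any given stationary set. An *$M$-generic filter* for $P\in M$ is a filter on $P\cap M$ meeting every dense subset of $P$ that lies in $M$. Every condition in $P\cap M$ belongs to one.

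Besides basic forcing, we use the following standard facts.

- **(F1)** $\diamondsuit^*$ implies $\diamondsuit(S)$ for every stationary $S\subseteq\omega_1$ (Kunen; see [R, §1]).
- **(F2)** If an initial part of a countable support iteration adds no countable sequences, then in its extension the remainder is equivalent to the countable support iteration of the remaining iterands [B].
- **(F3)** Every separative, atomless, $\sigma$-closed poset of size $\aleph_1$ is equivalent to $\mathrm{Add}(\omega_1,1)$ (see [C]).

## 2. One iteration lemma

This section is an instance of Shelah's method of complete forcing [S, Ch. V].

A *label* is an element of the ground model's $H(\omega_1)$. For $W\subseteq\omega_1$, let $Q(W)$ consist of the ground model functions $c$ such that

- $\operatorname{dom}c$ is a closed bounded subset of $\omega_1$,
- every limit ordinal in $\operatorname{dom}c$ lies in $W$, and
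- the values of $c$ are labels.

Order $Q(W)$ by end-extension. It adds a function whose domain is a club, and it forces $W$ to contain a club.

Let $P_\gamma$, where $\gamma\le\omega_2$, be a countable support iteration of posets $Q(\dot W_\eta)$. Let $M$ be a model and $g$ an $M$-generic filter for $P_\gamma$. For a name $\dot y\in M$ for a subset of $\omega_1$, put
$$\dot y^g=\{\alpha<\delta:\text{some }p\in g\text{ forces }\alpha\in\dot y\}.$$
Genericity has three immediate consequences for names in $M$, and they apply equally to each restriction $g{\restriction}\eta$ with $\eta\in M$.

- A lower bound of $g$ forces $\dot y\cap\delta=\dot y^g$.
- A lower bound of $g$ forces $\delta\in\dot D$ whenever $\dot D$ names a club.
- If $\dot y\ne\dot z$ is forced, then $\dot y^g\ne\dot z^g$.

For $\eta\in M\cap\gamma$, let $c_\eta$ be the union of all $c$ such that $p{\restriction}\eta\Vdash p(\eta)=\check c$ for some $p\in g$. By genericity these $c$ form a chain under end-extension, and $\operatorname{dom}c_\eta$ is club in $\delta$. Given a label $a$, let $g^a$ be the sequence with support $M\cap\gamma$ whose $\eta$th coordinate is the check name for
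$$c_\eta\cup\{(\delta,a)\}.$$

**Lemma 1.** *Suppose that for each $\eta\in M\cap\gamma$, if $g^a{\restriction}\eta$ is a lower bound of $g{\restriction}\eta$, then it forces $\delta\in\dot W_\eta$. Then $g^a$ is a condition and a lower bound of $g$.*

*Proof.* We show by induction on $\eta\le\gamma$ that $g^a{\restriction}\eta$ is a lower bound of $g{\restriction}\eta$. Limit steps are immediate. So are coordinates outside $M$, since the support of each member of $g$ is contained in $M$.

At a coordinate $\eta\in M$, the condition $g^a{\restriction}\eta$ forces that the pieces $c$ of $c_\eta$ lie in $Q(\dot W_\eta)$ and that $\delta\in\dot W_\eta$. Hence it forces that $g^a(\eta)$ is a condition extending all these pieces. Every $p\in g$ has an extension in $g$ whose $\eta$th coordinate is decided, so it also forces $g^a(\eta)\le p(\eta)$. ∎

Call $P_\gamma$ *complete* if for all $M$ and $g$, some $g^a$ is a lower bound of $g$. (The existence of such lower bounds is the form of strategic $\omega$-closure verified in [LS].) A complete iteration is proper and adds no countable sequences. Moreover, the conditions consisting of check names are dense, and two of them are compatible if they agree on their common support. Under CH, it follows that $P_\gamma$ has a dense set of size at most $\aleph_1$ when $\gamma<\omega_2$. By the $\Delta$-system lemma, $P_{\omega_2}$ is $\aleph_2$-cc.

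**Setup for §§3–4.** Assume CH and $2^{\aleph_1}=\aleph_2$. We iterate for $\omega_2$ stages, with generic filter $G$ and restrictions $G_\eta$. Take $W_0=\omega_1$, and let $w$ be the function added at stage $0$. Thus the first coordinate of $g^a$ forces $w(\delta)=a$.

At each stage $\eta>0$ we choose a set $x_\eta\subseteq\omega_1$ in $V[G_\eta]$ and then define $W_\eta$. Every $P_\gamma$ will be complete, whatever sets are chosen. So the usual bookkeeping of nice names lets us arrange that it is forced that

> $\langle x_\eta:0<\eta<\omega_2\rangle$ lists every subset of $\omega_1$ in $V[G]$ exactly once.

To avoid repetitions, replace any set that has already been listed by one that has not.

## 3. Split wins

A *list* is a well-ordered sequence, always reindexed by its order type. In $V$, fix surjections $\pi_\eta:\omega_1\to[1,\eta]$ for $0<\eta<\omega_2$. Put
$$W_\eta=\{\alpha: w(\alpha)\text{ is a list beginning with }\langle x_\zeta\cap\alpha:\zeta\in\pi_\eta[\alpha]\rangle\},$$
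where the $\zeta$ are taken in increasing order. Note that $\pi_\eta[\delta]=M\cap[1,\eta]$ for any model $M$ containing $\pi_\eta$.

**Completeness.** Given $M$ and $g$ for $P_\gamma$, let
$$a=\langle\dot x_\zeta^g:\zeta\in M\cap[1,\gamma)\rangle.$$
Let $\eta\in M\cap[1,\gamma)$. If $g^a{\restriction}\eta$ is a lower bound of $g{\restriction}\eta$, it forces $w(\delta)=a$ and $x_\zeta\cap\delta=\dot x^g_\zeta$ for all $\zeta\in\pi_\eta[\delta]$. So it forces $\delta\in W_\eta$, and Lemma 1 applies.

In $V[G]$ every $W_\eta$ contains a club. In particular, for every $x\subseteq\omega_1$, the set $x\cap\alpha$ occurs in the countable list $w(\alpha)$ for club many $\alpha$. This is $\diamondsuit^*$, so (F1) gives $\diamondsuit(S)$ for all stationary $S$.

**The strategy.** When $\alpha$ is accepted, Split finds the first entry of $w(\alpha)$ that is club in $\alpha$ and disjoint from $A_0\cap\alpha$ or from $A_1\cap\alpha$. Split puts $\alpha$ into a side that this entry misses. If there is no such entry, Split puts $\alpha$ into $A_0$.

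**The strategy wins.** Work in $V[G]$ or in any ccc extension of it. In either case, every club contains a club from $V[G]$. Suppose Split follows the strategy and loses. Then $E$ is stationary, and there is a least $\eta$ such that $x_\eta$ is a club disjoint from $A_0$ or from $A_1$.

Take a model $M$ with $\delta\in E$. Since $\delta\in W_\eta$, the list $w(\delta)$ begins with
$$\langle x_\zeta\cap\delta:\zeta\in M\cap[1,\eta]\rangle.$$
For these $\zeta$, elementarity shows that $x_\zeta\cap\delta$ is a club in $\delta$ missing $A_i$ if and only if $x_\zeta$ is a club in $\omega_1$ missing $A_i$. So Split selects the entry $x_\eta\cap\delta$, and puts $\delta$ into a side disjoint from $x_\eta$. But $\delta\in x_\eta$, because $x_\eta$ is a club in $M$. This is a contradiction.

Since $\mathrm{MA}+\neg\mathrm{CH}$ can be forced by a ccc poset, (1) is proved. ∎

## 4. Unsplit wins

For $x\subseteq\omega_1$, let $S_x=\{\alpha:w(\alpha)=x\cap\alpha\}$. At stage $\eta>0$, let $K_\eta=S_{x_\eta}\cap x_\eta$ if this set is stationary in $V[G_\eta]$, and let $K_\eta=S_{x_\eta}\setminus x_\eta$ otherwise. Put
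$$W_\eta=K_\eta\cup(\omega_1\setminus S_{x_\eta}).$$
The definition gives the following at once.

> $(*)$ The hypothesis of Lemma 1 holds at a coordinate $\zeta>0$ whenever the value given to $w(\delta)$ differs from $\dot x_\zeta^g$.

Taking a label that is not a subset of $\delta$ shows that every $P_\gamma$ is complete.

**$K_\eta$ is stationary in $V[G_\eta]$.** It suffices to show that $S_{x_\eta}$ is stationary there. Given $p\in P_\eta$ and a name $\dot D$ for a club, take a model $M$ and an $M$-generic $g\ni p$ for $P_\eta$. Let $a=\dot x_\eta^g$. There are no repetitions, so $a\ne\dot x_\zeta^g$ for all $\zeta\in M\cap[1,\eta)$. By $(*)$, $g^a$ is a lower bound of $g$. It extends $p$ and forces $\delta\in\dot D\cap S_{x_\eta}$.

**$K_\eta$ remains stationary in $V[G]$.** Work in $V[G_\eta]$. By (F2), Lemma 1 applies to the remaining iteration. Given a condition $p$ and a name $\dot D$ for a club, take a model $M$ with $\delta\in K_\eta$ and an $M$-generic $g\ni p$. At coordinate $\eta$ we have $\delta\in W_\eta$. At each later coordinate $\zeta\in M$ we have $w(\delta)=x_\eta\cap\delta\ne\dot x_\zeta^g$. By $(*)$, $g^\emptyset$ is a lower bound of $g$. It extends $p$ and forces $\delta\in\dot D\cap K_\eta$.

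**The strategy.** Unsplit accepts $\alpha$ exactly when $w(\alpha)=A_1\cap\alpha$. At the end of a run, $A_1=x_\eta$ for some $\eta$, and $E=S_{x_\eta}$. Since $W_\eta$ contains a club, $E$ agrees on a club with $K_\eta$. This set is stationary and lies within one side, so Unsplit wins.

**Diamonds.** Let $S$ be stationary in $V[G]$. For distinct $x,y$, the set $S_x\cap S_y$ is bounded. So, replacing $S$ by a stationary set $S\cap S_x$ if there is one, we may assume that $S\cap S_x$ is stationary for at most one $x$. Choose $\beta>0$ such that $S\in V[G_\beta]$ and $S\cap S_{x_\zeta}$ is nonstationary in $V[G]$ for all $\zeta\ge\beta$. We claim that the function $u$ added at stage $\beta$ guesses every subset of $\omega_1$ stationarily often on $S$.

Suppose not, and write $V[G]=V[G_\beta][G']$. Some $p\in G'$ forces, for some names $\dot y$ and $\dot D$, that $\dot D$ is a club and that $u(\alpha)=\dot y\cap\alpha$ holds for no $\alpha\in S\cap\dot D$. In $V[G]$, take a model $N\prec H(\chi)$, with $\chi\gg\theta$, such that $\delta=N\cap\omega_1\in S$. Put
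$$M=N\cap H(\theta)^{V[G_\beta]},\qquad g=G'\cap M.$$
Both sets belong to $V[G_\beta]$, since no countable sequences are added. By elementarity, $M$ is a model there and $g$ is an $M$-generic filter containing $p$.

For each $\zeta\in M\cap[\beta,\omega_2)$, the model $N$ contains a club disjoint from $S\cap S_{x_\zeta}$. Hence $w(\delta)\ne x_\zeta\cap\delta=\dot x_\zeta^g$. By $(*)$, $g^a$ is a lower bound of $g$ for every label $a$. With $a=\dot y^g$, it forces $\delta\in S\cap\dot D$ and $u(\delta)=\dot y\cap\delta$. This contradicts the choice of $p$ and proves (2). ∎

## 5. Neither player wins

We use the following notation here and in §6. Given a strategy $\tau$ for Unsplit and $x\in2^{\omega_1}$, consider the run against $\tau$ in which Split puts each accepted $\alpha$ into $A_{x(\alpha)}$. Let $E_x$ be the set of accepted ordinals. Whether $\alpha\in E_x$ depends only on $x{\restriction}\alpha$; when $\alpha\in E_x$, we say that $\tau$ *accepts after* $x{\restriction}\alpha$. Unsplit wins this run if and only if $E_x$ is stationary and $x$ is constant on $E_x$ outside a nonstationary set.

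Assume CH and force with $\mathrm{Add}(\omega_1,\omega_2)$. A strategy is a set of $\aleph_1$ ground model objects. By the $\aleph_2$-cc it is added by boundedly many coordinates, so we may assume that it lies in the ground model.

It suffices to find a poset as in (F3) that adds a run lost by this strategy. Indeed, the next coordinate then adds such a run. The remaining forcing is $\sigma$-closed, so it preserves stationary sets and does not change the winner of that run.

**Against a strategy $\tau$ for Unsplit.** Force with $2^{<\omega_1}$, and let Split play the generic $x$. Suppose that some $A_i$ is nonstationary. Choose $s\subset x$ forcing that $\dot D$ is a club disjoint from $A_i$. For club many $\alpha$, the condition $x{\restriction}\alpha$ extends $s$ and forces $\dot D$ to be unbounded in $\alpha$, so it forces $\alpha\in\dot D$. No such $\alpha$ is accepted, since otherwise $(x{\restriction}\alpha)^\frown i$ would force $\alpha\in\dot D\cap A_i$. Thus $E_x$ is nonstationary. So $\tau$ loses whether or not both sides are stationary.

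**Against a strategy $\sigma$ for Split.** Force with $2^{<\omega_1}$, and let Unsplit play the generic set $E$. This set is stationary, so there are $s$ and $i$ such that $s$ forces $A_i$ to be stationary. Work below $s$, and force next with $Q(\omega_1\setminus A_{1-i})$. This makes $A_{1-i}$ nonstationary. It keeps $A_i$ stationary, by Lemma 1 for a single stage with $\delta\in A_i$. So $\sigma$ loses.

This two-step forcing has a dense set of size $\aleph_1$, consisting of the conditions $(t,\check c)$ with $\operatorname{dom}t=\max(\operatorname{dom}c)+1$. These form a tree in which the next bit of $t$ can always take either value, so the order is separative and atomless. It is also $\sigma$-closed: given a strictly descending $\omega$-sequence, take unions, reject the supremum of the lengths, and add that ordinal to $\operatorname{dom}c$. This proves (3). ∎

## 6. The Proper Forcing Axiom

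Let $X$ be $2$ or $\omega_1$, and order $T=X^{<\omega_1}$ by extension. Call $z\in X^\delta$ *$M$-generic* if its proper initial segments form an $M$-generic filter for $T$. Permuting the values coordinatewise, by a sequence of permutations belonging to $M$, preserves $M$-genericity.

The next lemma is a club-shooting argument in the style of Moore's proof that PFA implies the Mapping Reflection Principle [M].

**Lemma 2 (PFA).** *Let $Z\subseteq T$. Suppose that for every model $M$ and every $s\in T\cap M$ there are an $M$-generic $z\supseteq s$ and a $v\in X$ with $z^\frown v\in Z$. Then there is $x\in X^{\omega_1}$ such that $x{\restriction}(\alpha+1)\in Z$ for club many $\alpha$.*

*Proof.* Let $R$ consist of the pairs $(s,c)$ such that $s\in T$, the set $c\subseteq\operatorname{dom}s$ is closed in $\omega_1$, and $s{\restriction}(\alpha+1)\in Z$ for all $\alpha\in c$. Order $R$ by end-extension in both coordinates.

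For each $\beta<\omega_1$, the conditions with $\max c>\beta$ are dense: apply the hypothesis to a model containing $s$ and $\beta$, and pass to $(z^\frown v,c\cup\{\delta\})$. A filter meeting these $\aleph_1$ dense sets yields $x$ and the club. So it suffices to show that $R$ is proper.

Given a model $M$ and $(s_0,c_0)\in R\cap M$, choose $z\supseteq s_0$ and $v$ as in the hypothesis. Enumerate the dense subsets of $R$ in $M$ as $D_0,D_1,\dots$. Suppose we have $(s_n,c_n)\in R\cap M$ with $s_n\subset z$. First coordinates can be lengthened freely, so the first coordinates of members of $D_n$ below $(s_n,c_n)$ are dense in $T$ below $s_n$. By genericity and elementarity, there is $(s_{n+1},c_{n+1})\in D_n\cap M$ below $(s_n,c_n)$ with $s_{n+1}\subset z$.

The set $\bigcup_n c_n$ is club in $\delta$. Hence $(z^\frown v,\bigcup_nc_n\cup\{\delta\})$ is a condition below every $(s_n,c_n)$, and so it is $(M,R)$-generic. ∎

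### Split has no winning strategy

Let $\sigma$ be a strategy for Split. For $e\subseteq\alpha$, let $\sigma(\alpha,e)\in2$ be the side that $\sigma$ assigns to $\alpha$ when the ordinals accepted so far are exactly those in $e\cup\{\alpha\}$. Take $X=\omega_1$. For $z$ of length $\alpha$, put $z^\frown\xi$ into $Z$ if
$$\xi<\alpha\quad\text{and}\quad\sigma(\alpha,z^{-1}\{\xi\})\text{ is the parity of }\xi.$$

We check the hypothesis of Lemma 2. Given $M$ and $s$, choose an even $\xi<\delta$ above all values of $s$, and any $M$-generic $z\supseteq s$. Interchanging the values $\xi$ and $\xi+1$ gives another $M$-generic $z'\supseteq s$. Let
$$e=z^{-1}\{\xi\}=(z')^{-1}\{\xi+1\}.$$
If $\sigma(\delta,e)=0$, then $z^\frown\xi\in Z$. Otherwise $z'^\frown(\xi+1)\in Z$.

Let $x$ and a club $C$ be given by the lemma. The function $x$ is regressive on $C$, so by Fodor's lemma some $E=x^{-1}\{\xi\}$ is stationary. If Unsplit accepts exactly $E$, then $\sigma$ puts all of $E\cap C$ into the side given by the parity of $\xi$. So $\sigma$ loses.

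### Unsplit has no winning strategy

Suppose that $\tau$ is a winning strategy for Unsplit. Fix distinct sets $r_\alpha\subseteq\omega$ for $\alpha<\omega_1$. For a binary sequence $z$, let $z^{\xi,n}$ be obtained by flipping the bits at those $\alpha\ge\xi$ for which $n\in r_\alpha$.

Take $X=2$. For $z$ of length $\alpha$, put both $z^\frown0$ and $z^\frown1$ into $Z$ if either

- $\tau$ does not accept after $z$, or
- there is $\xi<\alpha$ such that $\tau$ accepts after $z^{\xi,n}$ for every $n<\omega$.

We check the hypothesis of Lemma 2 for $M$ and $s$. If some $M$-generic $z\supseteq s$ satisfies the first clause, we are done. Otherwise $\tau$ accepts after every $M$-generic extension of $s$. Take any such extension $z$, and let $\xi=\operatorname{dom}s$. Each $z^{\xi,n}$ is again an $M$-generic extension of $s$, so the second clause holds.

Let $x$ be given by the lemma. Since $\tau$ wins, $E_x$ is stationary. By Fodor's lemma there are a single $\xi$ and a stationary $S\subseteq E_x\setminus\xi$ such that $S\subseteq E_{x^{\xi,n}}$ for all $n$.

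The strategy $\tau$ wins against $x$ and against every $x^{\xi,n}$. After removing countably many nonstationary sets from $S$, we may therefore assume that each of these functions is constant on $S$. But then
$$r_\alpha=\{n:x^{\xi,n}(\alpha)\ne x(\alpha)\}$$
is the same set for all $\alpha\in S$, a contradiction. This proves (4) and completes the proof of the theorem. ∎

## Appendix. The guessing principles of [LS]

The theorem does not depend on this appendix. We record that the principles of [LS] also hold in our models.

**$\mathcal D_u$** asks for a $\diamondsuit$-sequence such that, for each $x\subseteq\omega_1$, membership in $x$ is constant, modulo a nonstationary set, on the set where $x$ is guessed. Section 4 proves this for $w$. Where $w(\alpha)$ is undefined or is not a subset of $\alpha$, replace it by $\emptyset$. This changes $S_x$ only boundedly unless $x=\emptyset$, and in that case membership is constant anyway.

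Now work in the extension $V[G]$ of §3. For each model $M$, the traces $x\cap\delta$ of the sets $x\in M\cap\mathcal P(\omega_1)$ form an initial segment of the list $w(\delta)$.

**$\mathcal C+$** asks for a projective stationary family of countable $X\prec H(\omega_2)$ with the following property: for any two members with the same $\delta$, the traces of their clubs generate comparable filters on $\delta$. The sets $M\cap H(\omega_2)$ include a club and have this property, because initial segments of one list are comparable.

**$\mathcal C_s$** asks, for each limit $\alpha<\omega_1$, for a countable $\subseteq^*$-decreasing sequence of ladders $a^\alpha_\beta$ (cofinal subsets of $\alpha$ of order type $\omega$). For every club $C$ and stationary $E$, some $a^\alpha_\beta$ with $\alpha\in E$ must be almost contained in $C$ and meet $E$ infinitely.

Write $w(\alpha)=\langle y_\xi:\xi<\ell\rangle$, using the empty list if $w(\alpha)$ is not a list of subsets of $\alpha$. Let $\mathcal B$ be the countable algebra generated by these sets and the final segments of $\alpha$. For $\beta\le\ell$, let $F_\beta$ be the filter generated by the nonempty final segments and those $y_\xi$, $\xi<\beta$, that are club in $\alpha$.

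As long as $F_\beta$ is proper, choose $a^\alpha_\beta$ almost contained in every earlier ladder and every member of $F_\beta$, and meeting every $F_\beta$-positive $b\in\mathcal B$ infinitely. A countable diagonalization does this. Indeed, for $c\in F_\beta\cap\mathcal B$ and $\beta'<\beta$, the set $b\cap c$ is $F_{\beta'}$-positive, so it meets $a^\alpha_{\beta'}$ infinitely.

Given $C$ and $E$, take a model $M$ with $\delta\in E$, and let $\beta=\operatorname{otp}(M\cap[1,\omega_2))$. At $\alpha=\delta$, the filter $F_\beta$ is generated by the traces of the clubs in $M$. It contains $C\cap\delta$, and $E\cap\delta\in\mathcal B$ is positive for it. So $a^\delta_\beta$ is as required.

## References

[B] J. E. Baumgartner, *Iterated forcing*, in Surveys in Set Theory, LMS Lecture Note Series 87, Cambridge University Press, 1983, 1–59.

[C] J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010, 775–883.

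[FH] S.-D. Friedman and P. Holy, *Condensation and large cardinals*, Fund. Math. 215 (2011), 133–166.

[LS] P. B. Larson and S. Shelah, *The stationary set splitting game*, Math. Log. Quart. 54 (2008), 187–193; arXiv:1003.2425.

[M] J. T. Moore, *Set mapping reflection*, J. Math. Log. 5 (2005), 87–97.

[R] A. Rinot, *Jensen's diamond principle and its relatives*, Contemp. Math. 533 (2011), 125–156; arXiv:0911.2151.

[S] S. Shelah, *Proper and Improper Forcing*, 2nd ed., Springer, 1998.

[W] L. Wu, *Set forcing and strong condensation for $H(\omega_2)$*, J. Symb. Log. 80 (2015), 56–84.
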